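\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\WA}{W_{\!\cA}}
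\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\RG}{\mathrm{R}\Gamma}

\title{Virtual wonderful varieties and derived categories of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every loopless matroid a projective derived scheme over the integers. Its sheaf cohomology satisfies Serre duality and computes the Euler characteristic on the $K$-ring of the matroid, and the wonderful variety of any realization degenerates to it. From this scheme we obtain a smooth and proper category, with a full exceptional collection, whose Grothendieck group is the $K$-ring of the matroid. The same constructions apply in the augmented setting, where they detect realizability: a matroid is realizable over an algebraically closed field if and only if one of its virtual wonderful varieties has no perfect complexes outside this category.
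\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M$ be a loopless matroid of rank $r\geq 1$ on a finite set $E$. If $M$ comes from a hyperplane arrangement $\cA$, then its Chow ring $A(M)$ and its $K$-ring $K(M)$ are those of a smooth projective variety, the wonderful variety $\WA$ \cite{DCP,FY,LLPP}. Most matroids do not come from an arrangement \cite{Nelson}, yet these rings still behave as though such a variety existed. The Chow ring satisfies the Hodge--Riemann relations \cite{AHK}. Larson, Li, Payne, and Proudfoot equipped the $K$-ring with an Euler characteristic $\chi(M,-)$ and proved a numerical form of Serre duality for it \cite[Theorem 6.2]{LLPP}. They define $\chi(M,-)$ by a formula, and they deduce the duality from the realizable case by valuativity.

Our goal is to supply a space and a category behind these numbers. We construct a projective derived scheme $W_M$ on which $\chi(M,-)$ is the sheaf Euler characteristic and Serre duality is an isomorphism of cohomology groups. Inside its category of perfect complexes we find a smooth and proper category whose Grothendieck group is exactly $K(M)$. Both objects exist over every field, both carry an action of the automorphism group of $M$, and both are limits of their classical counterparts whenever $M$ is realizable.

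\subsection{Definitions of the virtual varieties}\label{sec:def}
We treat the non-augmented and augmented settings of \cite{LLPP} together and omit the superscript ``aug.'' Unless we say otherwise, flats are nonempty. For a flat $F$, put
$$\rho(F)\coloneqq\begin{cases}\rk F&\text{in the non-augmented setting,}\\ \rk F+1&\text{in the augmented setting,}\end{cases}$$
and let $d\coloneqq\rho(E)-1$. Consider the schemes over $\Z$
$$\PP_F\coloneqq\PP^{\rho(F)-1}\qquad\text{and}\qquad\PP\coloneqq\prod_F\PP_F.$$
Let $\cL_F$ be the bundle $\cO(1)$ on $\PP_F$, and let $\cQ_F\coloneqq\cO^{\oplus\rho(F)}/\cL_F^{-1}$. We use the same symbol for a bundle and its pullbacks. Writing $\mu$ for the M\"obius function of the lattice of flats, we define
$$\cN_F\coloneqq\bigotimes_{G\supsetneq F}\cL_G^{-\mu(F,G)}\quad\text{for $F\neq E$}\qquad\text{and}\qquad\cV_M\coloneqq\bigoplus_{F\neq E}\cQ_F\otimes\cN_F.$$
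Let $W_M$ be the derived zero locus of the zero section of $\cV_M$. It has virtual dimension $\dim\PP-\rk\cV_M=d$. For a vector bundle $\cF$ on $\PP$, we have
\begin{equation}\label{eq:explicit}
H^i(W_M,\cF)=\bigoplus_jH^{i+j}\big(\PP,\cF\otimes{\textstyle\bigwedge^j}\cV_M^\vee\big).
\end{equation}

The scheme $W_M$ is the most degenerate member of a larger class. Fix a list $G_0=E,G_1,\ldots,G_n$ of the flats in order of weakly decreasing rank, and let $R$ be a noetherian ring. Start with $X_0=\PP_E$ over $R$. Given $X_{i-1}$, put $F=G_i$ and choose any section $s_F$ of $\cN_F^{\oplus\rho(F)}$ on $X_{i-1}$. Let
$$X_i\subset X_{i-1}\times\PP_F$$
be the derived zero locus of the image of $s_F$ in $\cQ_F\otimes\cN_F$. We call $W=X_n$ a {\bf virtual wonderful variety} of $M$ over $R$. Choosing every $s_F$ to be zero gives $W_M$.

\subsection{Euler characteristics and Serre duality}
The ring $K(M)$ is generated by line bundles, also called $\cL_F$, whose first Chern classes $h_F$ generate $A(M)$. Matching generators gives surjections $K(\PP)\to K(M)$ and $A(\PP)\to A(M)$; see Lemma \ref{lem:relations}.

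\begin{theorem}\label{thm:euler}
Let $W$ be a virtual wonderful variety of $M$ over a field. For all $\xi\in K(\PP)$ and $y\in A(\PP)$, we have
$$\chi(M,\xi)=\chi(W,\xi)\qquad\text{and}\qquad\deg_M(y)=\deg_{\PP}\big(y\cdot c_{\mathrm{top}}(\cV_M)\big).$$
\end{theorem}

The pairings defined by $\chi(M,-)$ and $\deg_M$ are perfect \cite[Section 1.5]{LLPP}. Thus $K(M)$ and $A(M)$ are the quotients of $K(\PP)$ and $A(\PP)$ by numerical equivalence on $W$. Now define
$$\omega\coloneqq\cL_E^{-\rho(E)}\otimes\bigotimes_{F\neq E}\big(\cN_F\otimes\cL_F^{-1}\big)^{\rho(F)-1}.$$

\begin{theorem}\label{thm:serre}
Let $W$ be a virtual wonderful variety of $M$ over a field. For every perfect complex $\cF$ on $W$ and every integer $i$, there is a natural isomorphism of finite dimensional vector spaces
$$H^i(W,\cF)^*\cong H^{d-i}(W,\cF^\vee\otimes\omega).$$
The image of $\omega$ in $K(M)$ is the canonical class $\omega_M$ of \cite[Section 6]{LLPP}.
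\end{theorem}

\subsection{Degenerations}
The next result ties these objects to classical geometry. It shows in particular that the wonderful varieties of all realizations of $M$ over a field have a common limit, even when the realization space is disconnected.

\begin{theorem}\label{thm:degen}
Let $\F$ be a field.
\begin{itemize}
\item[(1)] If $\cA$ realizes $M$ over $\F$, then $\WA$ is a virtual wonderful variety of $M$.
\item[(2)] For every virtual wonderful variety $W$ of $M$ over $\F$, there is one over $\F[t]$ that restricts to the constant family $W$ over $\F[t,t^{-1}]$ and to $W_M$ at $t=0$.
\end{itemize}
\end{theorem}

\subsection{Derived categories}
On a virtual wonderful variety $W$, the line bundle $\cN_F\otimes\cL_F^{-1}$ has a canonical section for each $F\neq E$; see Section \ref{sec:blowup}. Let $D_F$ be its derived zero locus. Let $\cB$ be the set of sequences
$$b=\big((F_1,m_1),\ldots,(F_\ell,m_\ell)\big)$$
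in which $F_1\subsetneq\cdots\subsetneq F_\ell=E$ are flats, $m_i\geq1$ for $i<\ell$, $m_\ell\geq0$, and $m_i<\rho(F_i)-\rho(F_{i-1})$ for all $i$. Here and below, $\rho(F_0)$ means $0$. For $b\in\cB$, consider the perfect complex
$$\cE_b\coloneqq\bigotimes_{i<\ell}\cO_{D_{F_i}}\otimes\bigotimes_{i\leq\ell}\cL_{F_i}^{-m_i}.$$
Let $\cD(W)\subset\Perf(W)$ be the triangulated subcategory generated by these complexes, with its induced dg enhancement. We call $\cD(M)\coloneqq\cD(W_M)$ the {\bf derived category of $M$}. Automorphisms of $M$ act on $W_M$ by permuting the factors of $\PP$. They permute the objects $\cE_b$, so they act on $\cD(M)$.

\begin{theorem}\label{thm:category}
Let $W$ be a virtual wonderful variety of $M$ over a field.
\begin{itemize}
\item[(1)] The objects $\cE_b$, suitably ordered, form an exceptional collection. The category $\cD(W)$ is smooth and proper, and it is admissible in $\Perf(W)$.
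\item[(2)] There is an isomorphism $K_0(\cD(W))\cong K(M)$ that takes the Euler form to the pairing $(\xi,\xi')\mapsto\chi(M,\xi^\vee\xi')$, and takes the Serre functor to multiplication by $(-1)^d\omega_M$.
\item[(3)] If $W=\WA$, then $\cD(W)$ is the bounded derived category of coherent sheaves on $\WA$.
\end{itemize}
\end{theorem}

We prove that the collection is exceptional over any base $R$. Applied to the family in Theorem \ref{thm:degen}(2), this exhibits $\cD(M)$ as a specialization of the derived category of $\WA$ that remains smooth and proper.

\subsection{An application to realizability}
The category $\cD(W)$ need not be closed under tensor products. In the augmented setting, this is precisely what separates realizable matroids from the others.

\begin{theorem}\label{thm:realizable}
Let $\F$ be an algebraically closed field, and let $W$ range over the augmented virtual wonderful varieties of $M$ over $\F$. The following are equivalent.
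\begin{itemize}
\item[(1)] The matroid $M$ is realizable over $\F$.
\item[(2)] For some $W$, the category $\cD(W)$ is closed under tensor products.
\item[(3)] For some $W$, we have $\cD(W)=\Perf(W)$.
\item[(4)] Some $W$ is an integral scheme in the classical sense.
\end{itemize}
\end{theorem}

\subsection{Earlier work}
Berget, Eur, Spink, and Tseng expressed $\WA$ as the zero locus of a section of a vector bundle on the permutohedral variety, and they defined the $K$-class of that bundle for all matroids \cite{BEST}. The bundle $\cV_M$ plays a similar role, but it is an actual vector bundle for every $M$. Cheng constructed a tangent class in $K(M)$ and proved a Hirzebruch--Riemann--Roch formula for it \cite{Cheng}; see also \cite{CLG}. A combinatorial approach to $\chi(M,-)$ appears in \cite{BKR}.

The closest predecessors of Theorem \ref{thm:euler} are due to Eur and Larson \cite{EL} and to Eur, Fink, and Larson \cite{EFL}. They compute $\chi(M,-)$ on Cohen--Macaulay unions of products of projective spaces or of toric strata, and they use these schemes to prove positivity theorems. Our construction is complementary. It yields duality and a derived category, but it yields no positivity: the groups \eqref{eq:explicit} can be nonzero outside degrees $0,\ldots,d$ (Example \ref{ex:rank3}). In particular, we do not settle Cheng's numerical Kawamata--Viehweg conjecture, which is known in rank three \cite{ChengKV}.

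Each step of our construction is a derived blow-up in the sense of \cite{KST,KR}. Khan extended Orlov's semiorthogonal decomposition \cite{Orlov92} to such blow-ups \cite{Khan}. In that decomposition the whole category of perfect complexes on the center appears, and for us this category is usually not smooth. The point of Theorem \ref{thm:category} is that the part of it predicted by the matroid is still generated by exceptional objects. The set $\cB$ indexes the monomial basis of Feichtner and Yuzvinsky \cite{FY}, and on $\WA$ our collection is the one that results from iterating Orlov's theorem.

\subsection{Structure of the paper}
Section \ref{sec:blowup} analyzes one step of the construction. We prove Theorem \ref{thm:euler} in Section \ref{sec:euler} and Theorem \ref{thm:serre} in Section \ref{sec:serre}. Sections \ref{sec:degen}, \ref{sec:exceptional}, and \ref{sec:realizable} contain the proofs of Theorems \ref{thm:degen}, \ref{thm:category}, and \ref{thm:realizable}, respectively.

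\section{Virtual blow-ups}\label{sec:blowup}
Throughout the paper, fiber products, tensor products, and pushforwards are derived. The derived zero locus $Z(s)$ of a section $s$ of a vector bundle $\cV$ is the fiber product of $s$ with the zero section. Its structure sheaf is the Koszul complex of $s$, which is an iterated extension of the complexes $\bigwedge^j\cV^\vee[j]$.

Let $X$ be a derived scheme, let $\cN$ be a line bundle on $X$, and let $s$ be a section of $\cN^{\oplus c}$, where $c\geq1$. On $X\times\PP^{c-1}$, write $\cL=\cO(1)$ and $\cX=\cN\otimes\cL^{-1}$. We have an exact sequence
$$0\to\cX\to\cN^{\oplus c}\to\cQ\otimes\cN\to0.$$
Let $X'$ be the derived zero locus of the image of $s$ in $\cQ\otimes\cN$, and let $\pi\colon X'\to X$ be the projection. On $X'$, the section $s$ lifts canonically to a section of $\cX$. The derived zero locus $D\subset X'$ of this lift is the derived zero locus of $s$ on $X\times\PP^{c-1}$, so
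\begin{equation}\label{eq:D}
D=Z(s)\times\PP^{c-1}.
\end{equation}

\begin{lemma}\label{lem:push}
For every integer $k$, the complexes $\pi_*\cX^k$ and $\pi_*(\cO_D\otimes\cX^k)$ are iterated extensions of shifts of powers of $\cN$. Moreover, the following statements hold.
\begin{itemize}
\item[(1)] If $0\leq k<c$, then $\pi_*\cX^k\cong\cO_X$. Equivalently, $\pi_*\cL^{-k}\cong\cN^{-k}$.
\item[(2)] If $0<k<c$, then $\pi_*(\cO_D\otimes\cX^k)=0$.
\item[(3)] The complex $\pi_*\cO_D$ is an iterated extension of $\binom cj$ copies of $\cN^{-j}[j]$, for $0\leq j\leq c$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\bigwedge^j\cQ^\vee=\Omega^j(j)$. The Koszul complex therefore presents $\pi_*\cX^k$ as an iterated extension of the complexes
$$\cN^{k-j}\otimes_\Z\RG\big(\PP^{c-1},\Omega^j(j-k)\big)[j],\qquad 0\leq j<c.$$
By Bott's formula, the cohomology groups that appear here are free abelian groups. If $0\leq k<c$, the only nonzero one is $H^k(\Omega^k)=\Z$, which occurs for $j=k$. This proves the assertions about $\pi_*\cX^k$. By Equation \eqref{eq:D},
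$$\pi_*(\cO_D\otimes\cX^k)=\cO_{Z(s)}\otimes\cN^k\otimes_\Z\RG\big(\PP^{c-1},\cO(-k)\big),$$
which proves the others.
\end{proof}

We apply this lemma with $\cN=\cN_F$ and $c=\rho(F)$. For every flat $F$, put
$$\cX_F\coloneqq\bigotimes_{G\supseteq F}\cL_G^{-\mu(F,G)}.$$
Then $\cX_E=\cL_E^{-1}$, and $\cX_F=\cN_F\otimes\cL_F^{-1}$ for $F\neq E$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\cL_F^{-1}=\bigotimes_{G\supseteq F}\cX_G\qquad\text{and}\qquad\cN_F^{-1}=\bigotimes_{G\supsetneq F}\cX_G.
\end{equation}
The complex $\cO_{D_F}$ is the cone of the canonical map $\cX_F^{-1}\to\cO$. It is defined at the step of the construction indexed by $F$, and we pull it back to all later steps.

\section{Euler characteristics}\label{sec:euler}
In this section, we show that $\chi(M,-)$ obeys the recursion of Lemma \ref{lem:push}(1). We begin by recalling what we need from \cite[Theorems 1.8, 5.1, 5.3, and 7.1]{LLPP}.

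The ring $A(M)$ is generated by classes $x_F$ of degree one, indexed by the flats, and
$$h_F=-\sum_{G\supseteq F}x_G.$$
Write $\bar e$ for the closure of an element $e\in E$. We have
\begin{equation}\label{eq:relations}
x_Fx_G=0\ \text{ if $F$ and $G$ are incomparable},\qquad x_Fh_{\bar e}=0\ \text{ if $e\notin F$},\qquad h_{\bar e}^{\rho(\bar e)}=0.
\end{equation}
In the non-augmented setting, these relations give a presentation. The ring $A(M)$ vanishes in degrees above $d$. The map $\deg_M$ is zero in degrees other than $d$, and $\deg_M(h_E^d)=1$. There is a ring isomorphism $\zeta_M\colon K(M)\to A(M)$ with $\zeta_M[\cL_F^{-1}]=1-h_F$, and by definition
\begin{equation}\label{eq:chi}
\chi(M,\xi)=\deg_M\left(\frac{\zeta_M(\xi)}{1-h_E}\right).
\end{equation}

The relations in the following lemma are standard; see \cite{FY,BHMPW}.

\begin{lemma}\label{lem:relations}
Let $F$ and $G$ be flats.
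\begin{itemize}
\item[(1)] If $G\not\subseteq F$, then $x_Fh_G=x_Fh_{F\vee G}$.
\item[(2)] We have $h_F^{\rho(F)}=0$.
\item[(3)] If $F\subsetneq G$, then $x_Fh_G^{\rho(G)-\rho(F)}=0$. If $F\neq E$, then $x_F$ annihilates every monomial of degree at least $\rho(E)-\rho(F)$ in the classes $h_H$ with $H\supsetneq F$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference $h_{F\vee G}-h_G$ is the sum of the $x_H$ for which $H$ contains $G$ but not $F$. If $G\not\subseteq F$, every such $H$ is incomparable with $F$. This proves (1).

We prove (2) by induction on the rank, the case of rank one being part of \eqref{eq:relations}. Suppose that $F$ covers a flat $F'$, and choose $e\in F\setminus F'$. If $H\supseteq F'$ and $e\notin H$, then $H\vee F=H\vee\bar e$, so (1) gives $x_Hh_F=x_Hh_{\bar e}=0$. Summing over these $H$ gives $h_F(h_F-h_{F'})=0$. Hence $h_F^{\rho(F)}=h_Fh_{F'}^{\rho(F')}=0$.

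For $e\notin F$, we have $x_Fh_{F\vee\bar e}=x_Fh_{\bar e}=0$. The assignment $x_{H\setminus F}\mapsto x_H$ therefore defines a homomorphism from the non-augmented Chow ring of $M/F$ to $A(M)/\Ann(x_F)$. The source satisfies (2), and it vanishes in degrees at least $r-\rk F$. This proves (3).
\end{proof}

By (2) and the isomorphism $\zeta_M$, the surjections $A(\PP)\to A(M)$ and $K(\PP)\to K(M)$ are well defined. For $F\neq E$, put $n_F\coloneqq c_1(\cN_F)=h_F+x_F$. The key observation is that $\zeta_M$ treats $\cN_F$ as it treats the generators $\cL_G$.

\begin{lemma}\label{lem:zeta}
For $F\neq E$, we have $\zeta_M[\cN_F^{-1}]=1-n_F$.
\end{lemma}

\begin{proof}
After dividing by $1-h_F$, the claim reads
\begin{equation}\label{eq:product}
\prod_{G\supseteq F}(1-h_G)^{-\mu(F,G)}=\frac{1-h_F-x_F}{1-h_F}.
\end{equation}
We prove this in the ring of formal power series in the $x_G$ modulo products of incomparable variables. There it suffices to check the identity after setting to zero all variables outside a chain $\cC$ that contains $E$. Then $h_G=h_{c(G)}$, where $c(G)$ is the smallest member of $\cC$ containing $G$.

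For $H\in\cC$, the sum of $\mu(F,G)$ over those $G\supseteq F$ with $c(G)\subseteq H$ is $\sum_{F\subseteq G\subseteq H}\mu(F,G)$. This is $1$ if $H=F$ and $0$ otherwise. If $F\notin\cC$, it follows that both sides of \eqref{eq:product} are equal to $1$. If $F\in\cC$ and $F^+$ is its successor in $\cC$, both sides are equal to $(1-h_{F^+})/(1-h_F)$.
\end{proof}

\begin{proposition}\label{prop:recursion}
Let $F\neq E$ be a flat, and let $0\leq k<\rho(F)$. If $y$ is a polynomial in the $h_G$ with $G\not\subseteq F$, and $\xi$ is a Laurent polynomial in the $[\cL_G]$ with $G\not\subseteq F$, then
$$\deg_M(y\,h_F^k)=\deg_M(y\,n_F^k)\qquad\text{and}\qquad\chi\big(M,\xi\,[\cL_F^{-k}]\big)=\chi\big(M,\xi\,[\cN_F^{-k}]\big).$$
\end{proposition}

\begin{proof}
We have $n_F^k-h_F^k=x_F\sum_{i<k}h_F^in_F^{k-1-i}$, and $n_F$ is a linear combination of the $h_H$ with $H\supsetneq F$. By Lemma \ref{lem:relations}(1), the class $y(n_F^k-h_F^k)$ is a linear combination of classes $x_Fh_F^iz$, where $i\leq\rho(F)-2$ and $z$ is a monomial in the $h_H$ with $H\supsetneq F$. If such a class has degree $d$, then $z$ has degree
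$$d-1-i\geq\rho(E)-\rho(F),$$
and the class vanishes by Lemma \ref{lem:relations}(3). This proves the first equality for all $k<\rho(F)$. It follows that
$$\deg_M\big(y(1-h_F)^k\big)=\deg_M\big(y(1-n_F)^k\big).$$
Taking $y=\zeta_M(\xi)/(1-h_E)$ and applying Equation \eqref{eq:chi} and Lemma \ref{lem:zeta} gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $K_i$ be the $K$-ring of $\PP_{G_0}\times\cdots\times\PP_{G_i}$. We show by induction on $i$ that $\chi(X_i,-)$ and $\chi(M,-)$ agree on $K_i$. For $i=0$, both take the value $1$ on $(1-[\cL_E^{-1}])^j$ for $0\leq j\leq d$, and these classes span $K_0$.

Let $i>0$ and $F=G_i$. The group $K_i$ is spanned by the classes $\xi\,[\cL_F^{-k}]$ with $\xi\in K_{i-1}$ and $0\leq k<\rho(F)$. None of $G_0,\ldots,G_{i-1}$ is contained in $F$. Lemma \ref{lem:push}(1), the inductive hypothesis, and Proposition \ref{prop:recursion} give
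$$\chi\big(X_i,\xi\,[\cL_F^{-k}]\big)=\chi\big(X_{i-1},\xi\,[\cN_F^{-k}]\big)=\chi\big(M,\xi\,[\cN_F^{-k}]\big)=\chi\big(M,\xi\,[\cL_F^{-k}]\big).$$

For the statement about degrees, we note that
$$c_{\mathrm{top}}(\cQ_F\otimes\cN_F)=\sum_{j<\rho(F)}h_F^j\,n_F^{\rho(F)-1-j}.$$
For $0\leq k<\rho(F)$, the pushforward of $h_F^k\,c_{\mathrm{top}}(\cQ_F\otimes\cN_F)$ along the factor $\PP_F$ is therefore $n_F^k$. The same induction applies.
\end{proof}

\section{Serre duality}\label{sec:serre}
We use the following part of Grothendieck duality \cite[Section 6.4]{Lurie}. Let $f$ be a proper morphism of derived schemes, almost of finite presentation and of finite Tor-amplitude. Then $f_*$ preserves perfect complexes, its right adjoint is given by $f^!(-)=f^*(-)\otimes f^!\cO$, and the formation of $f^!\cO$ commutes with base change.

\begin{proof}[Proof of Theorem \ref{thm:serre}]
Put $F=G_i$ and $c=\rho(F)$. The inclusion of $X_i$ into $X_{i-1}\times\PP_F$ is a base change of the zero section of $\cQ_F\otimes\cN_F$ over the smooth scheme $\PP_{G_0}\times\cdots\times\PP_{G_i}$. Its relative dualizing complex is therefore
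$$\det(\cQ_F\otimes\cN_F)[1-c]=\cL_F\otimes\cN_F^{c-1}[1-c].$$
The projection to $X_{i-1}$ has relative dualizing complex $\cL_F^{-c}[c-1]$. Hence that of $X_i\to X_{i-1}$ is $\cX_F^{c-1}$. Since $X_0=\PP^d$, the dualizing complex of $W$ is $\omega[d]$. Thus $\RG(W,\cF)$ is finite dimensional, and its dual is $\RG(W,\cF^\vee\otimes\omega)[d]$.

Taking Euler characteristics and applying Theorem \ref{thm:euler}, we obtain
\begin{equation}\label{eq:numerical}
\chi(M,\xi)=(-1)^d\chi\big(M,[\omega]\cdot\xi^\vee\big)
\end{equation}
for all $\xi\in K(M)$. The class $\omega_M$ satisfies the same identity \cite[Theorem 6.2]{LLPP}. Since the Euler pairing is perfect, $[\omega]=\omega_M$.
\end{proof}

\begin{remark}
For vector bundles pulled back from $\PP$ to $W_M$, no derived geometry is needed. The duality follows from Equation \eqref{eq:explicit}, Serre duality on $\PP$, and the wedge product pairing on $\bigwedge^\bullet\cV_M^\vee$. This proves \eqref{eq:numerical} without valuativity or wonderful varieties; compare \cite[Question 6.5]{LLPP}.
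\end{remark}

\begin{example}\label{ex:rank3}
Suppose that $M$ has rank three, with $p$ flats of rank two, and consider the non-augmented setting. Then
$$\PP=\PP^2\times(\PP^1)^p\qquad\text{and}\qquad\cV_M=\bigoplus_{\rk F=2}\cL_E\otimes\cL_F.$$
General sections $s_F$ give the blow-up of $\PP^2$ at $p$ points, whether or not $M$ is realizable. This is why Theorem \ref{thm:realizable} is stated in the augmented setting. If $\rk F=2$, then $\cL_E\otimes\cL_F$ has $h^0=5$ on the blow-up, while it has $h^0=6$ and $h^{-1}=1$ on $W_M$.
\end{example}

\section{Degenerations}\label{sec:degen}
Let $\cA$ be an essential arrangement in a vector space $L$ that realizes $M$, and let $L_F\subset L$ be the intersection of the hyperplanes indexed by $F$. Put $V=L$ in the non-augmented setting and $V=L\oplus\F$ in the augmented setting. Then $L_F$ has codimension $\rho(F)$ in $V$.

We recall the standard description of $\WA$ \cite{DCP,BHMPW}. It is obtained from $Y_0=\PP(V)$ by a sequence of blow-ups $Y_i\to Y_{i-1}$, where the center $Z_F$ for $F=G_i$ is the strict transform of $\PP(L_F)$. At each earlier step $G$, the center is contained in the strict transform of $\PP(L_F)$ if $G\supsetneq F$, and is disjoint from it otherwise. In particular, $Z_F$ is the non-augmented wonderful variety of the induced arrangement in $L_F$, which realizes $M/F$. The exceptional divisors for the flats $G\supsetneq F$ restrict to its exceptional divisors.

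\begin{proof}[Proof of Theorem \ref{thm:degen}]
For (1), we choose sections inductively so that $X_i=Y_i$ and $D_{G_i}$ is the exceptional divisor of $Y_i\to Y_{i-1}$. Let $F=G_i$. After choosing a basis of $V/L_F$, the composition
$$\cO(-1)\to V\otimes\cO\to(V/L_F)\otimes\cO$$
is a section of $\cL_E^{\oplus\rho(F)}$ that cuts out $\PP(L_F)$. When we blow up a smooth center inside a smooth subvariety, the ideal of the subvariety pulls back to the product of the ideals of its strict transform and of the exceptional divisor. We may therefore divide our section by the equations of the divisors $D_G$ for $F\subsetneq G\subsetneq E$. By \eqref{eq:mobius}, the result is a section $s_F$ of $\cN_F^{\oplus\rho(F)}$ on $Y_{i-1}$, and it cuts out $Z_F$.

The section $s_F$ is regular, because $Z_F$ has codimension $\rho(F)$. The blow-up along $Z_F$ is thus the zero scheme of the image of $s_F$ in $\cQ_F\otimes\cN_F$. This scheme has the expected codimension, so it agrees with the derived zero locus. By Equation \eqref{eq:D}, its exceptional divisor is $D_F$.

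For (2), let $X_i$ and $s_F$ be the data that define $W$. We construct $\widetilde X_i$ over $\F[t]$, starting with $\widetilde X_0=\PP_E$. Suppose that $\widetilde X_{i-1}$ restricts to the constant family $X_{i-1}$ over $\F[t,t^{-1}]$, and let $F=G_i$. Cohomology commutes with localization, so
$$H^0\big(\widetilde X_{i-1},\cN_F^{\oplus\rho(F)}\big)[t^{-1}]=H^0\big(X_{i-1},\cN_F^{\oplus\rho(F)}\big)\otimes_\F\F[t,t^{-1}].$$
For some $a\geq0$, the section $t^as_F$ therefore extends to a section $\sigma$ on $\widetilde X_{i-1}$. We define $\widetilde X_i$ using $t\sigma$. Multiplying a section by a unit does not change its derived zero locus, so $\widetilde X_i$ restricts to the constant family $X_i$ over $\F[t,t^{-1}]$. At $t=0$, all of the chosen sections restrict to zero, so the fiber of $\widetilde X_n$ is $W_M$.
\end{proof}

\section{Exceptional collections}\label{sec:exceptional}
In this section, $W$ is a virtual wonderful variety of $M$ over a noetherian ring $R$. Our main task is the following computation.

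\begin{proposition}\label{prop:exceptional}
Let $b=((F_i,m_i))_i$ and $b'=((F'_i,m'_i))_i$ be elements of $\cB$.
\begin{itemize}
\item[(1)] We have $\RHom(\cE_b,\cE_b)\cong R$.
\item[(2)] Suppose that $b$ and $b'$ first differ in position $j$. If $F_j\not\subseteq F'_j$, or if $F_j=F'_j$ and $m_j<m'_j$, then $\RHom(\cE_b,\cE_{b'})=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By a {\bf term} on $X_i$, we mean a complex of the form
$$\bigotimes_{G\in\cS}\cO_{D_G}\otimes\bigotimes_{G\in\{G_0,\ldots,G_i\}}\cX_G^{k_G},$$
where $\cS\subseteq\{G_1,\ldots,G_i\}$ and the $k_G$ are integers. Let $i>0$ and $G=G_i$. By Lemma \ref{lem:push}, Equation \eqref{eq:mobius}, and the projection formula, the pushforward of a term to $X_{i-1}$ is an iterated extension of shifts of terms. Each of these is obtained by discarding $G$ and adding a single integer $u_G$ to $k_H$ for all $H\supsetneq G$. More precisely, we have the following rules.
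\begin{itemize}
\item[(a)] If $G\notin\cS$ and $0\leq k_G<\rho(G)$, then there is one term. It is unshifted and has $u_G=0$.
\item[(b)] If $G\in\cS$ and $0<k_G<\rho(G)$, then there are no terms.
\item[(c)] If $G\in\cS$ and $k_G=0$, then every term has $0\leq u_G\leq\rho(G)$. Exactly one has $u_G=0$, and it is unshifted.
\end{itemize}
Finally, the term $\cX_E^{k_E}$ on $X_0$ has no cohomology if $0<k_E<\rho(E)$, and it has cohomology $R$ in degree zero if $k_E=0$. We call a successive choice of terms on $X_n,X_{n-1},\ldots$ a {\bf branch}.

We have $\cO_{D_G}^\vee\cong\cO_{D_G}\otimes\cX_G[-1]$. Furthermore, $\cO_{D_G}^\vee\otimes\cO_{D_G}$ is an extension of $\cO_{D_G}$ and $\cO_{D_G}\otimes\cX_G[-1]$. Hence $\cE_b^\vee\otimes\cE_{b'}$ is an iterated extension of shifts of terms in which $\cS$ consists of the proper flats appearing in $b$ or $b'$, and
$$k_G=\sum_{F'_i\subseteq G}m'_i-\sum_{F_i\subseteq G}m_i+\epsilon_G.$$
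Here $\epsilon_G\in\{0,1\}$, and $\epsilon_G=0$ unless $G$ is a proper flat appearing in $b$. If $b=b'$, then exactly one of these terms has every $\epsilon_G=0$, and it is unshifted.

In case (1), put $b'=b$ and let $j$ be the length of $b$. In both cases, put $F=F'_j$. The members of $\cS$ that are strictly contained in $F$ are $F_1,\ldots,F_{j-1}$, and initially $k_G=\epsilon_G$ for every $G\subsetneq F$. Discarding a flat that is not contained in $F$ does not change $k_G$ for any $G\subseteq F$. Recall also that a flat is discarded only after all of the flats that it strictly contains.

Write $u_i=u_{F_i}$ and $u_0=0$. We claim that the following statements hold along any branch, at the moment when a flat $G\subsetneq F$ has been discarded:
\begin{itemize}
\item If $G\notin\cS$, then $u_G=0$.
\item If $G=F_i$, then $\epsilon_{F_i}=0$, $u_1=\cdots=u_{i-1}=0$, and $0\leq u_i\leq\rho(F_i)$.
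\end{itemize}
We argue by induction along the branch. Suppose first that $G\notin\cS$. Let $i<j$ be maximal with $F_i\subsetneq G$, or let $i=0$ if there is no such index. Just before $G$ is discarded, we have $k_G=u_i$ and $0\leq u_i\leq\rho(F_i)<\rho(G)$, so rule (a) applies. Suppose next that $G=F_i$. Just before $G$ is discarded, we have $k_G=u_{i-1}+\epsilon_G$. Since $1\leq m_i<\rho(F_i)-\rho(F_{i-1})$, we obtain
$$0\leq k_G\leq\rho(F_{i-1})+1<\rho(F_i).$$
By rule (b), the branch can continue only if $u_{i-1}=\epsilon_G=0$, and then rule (c) applies. This proves the claim.

When a branch reaches $F$, the exponent $k_F$ has therefore been increased by $u_{j-1}$, where $0\leq u_{j-1}\leq\rho(F_{j-1})$. In case (2), there are three possibilities.
\begin{itemize}
\item If $F_j\not\subseteq F$, then $F\in\cS$ and $k_F=u_{j-1}+m'_j$, with $m'_j\geq1$.
\item If $F_j=F\neq E$, then $F\in\cS$ and $k_F=u_{j-1}+m'_j-m_j+\epsilon_F$, with $m'_j>m_j\geq1$.
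\item If $F_j=F=E$, then $k_F=u_{j-1}+m'_j-m_j$, with $m'_j>m_j\geq0$.
\end{itemize}
In each of them, $0<k_F\leq\rho(F_{j-1})+m'_j<\rho(F)$. No branch contributes any cohomology, which proves (2).

In case (1), we have $F=E$ and $0\leq k_E=u_{j-1}<\rho(E)$. A branch contributes only if every $u_i$ and every $\epsilon_G$ is zero. There is exactly one such branch, and it contributes $R$ in degree zero.
\end{proof}

\begin{lemma}\label{lem:span}
The abelian group $K(M)$ can be generated by $|\cB|$ elements.
\end{lemma}

\begin{proof}
It suffices to prove this for $A(M)$, where we follow \cite{FY}. Order the monomials in the $x_F$ lexicographically, with $x_F>x_G$ whenever $F\subsetneq G$. By Equation \eqref{eq:relations} and Lemma \ref{lem:relations}, each of the following is the leading term of a monic homogeneous relation:
$$x_Fx_G\ \text{ for incomparable $F,G$},\qquad x_F^{\rho(F)},\qquad x_Fx_G^{\rho(G)-\rho(F)}\ \text{ for $F\subsetneq G$}.$$
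The monomials divisible by none of these are the monomials $\prod_ix_{F_i}^{m_i}$ indexed by $\cB$, so they span $A(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:category}]
Order the pairs $(G_i,m)$ first by $i$ and then by $m$, and order $\cB$ lexicographically. If $i<i'$, then $G_i\not\subseteq G_{i'}$. Proposition \ref{prop:exceptional} therefore shows that the $\cE_b$, listed in decreasing order, form an exceptional collection. Since $\RHom$ between perfect complexes on $W$ is finite dimensional, the subcategory generated by an exceptional collection is admissible. A proper dg category with a full exceptional collection is smooth; indeed, it is an admissible subcategory of the derived category of a smooth projective variety \cite[Theorem 5.8]{Orlov16}. This proves (1).

The group $K_0(\cD(W))$ is free on the classes $[\cE_b]$. We map it to $K(M)$ by
$$[\cE_b]\mapsto\xi_b\coloneqq\prod_{i<\ell}\big(1-[\cX_{F_i}^{-1}]\big)\prod_{i\leq\ell}[\cL_{F_i}^{-m_i}].$$
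By Theorem \ref{thm:euler}, the integer $\chi(M,\xi_b^\vee\xi_{b'})$ is the Euler characteristic of $\RHom(\cE_b,\cE_{b'})$. These integers form a triangular matrix with ones on the diagonal. Hence the $\xi_b$ freely generate a direct summand of $K(M)$ of rank $|\cB|$. By Lemma \ref{lem:span}, this summand is all of $K(M)$.

Let $p\colon\Perf(W)\to\cD(W)$ be the right adjoint to the inclusion. For $\cE,\cE'\in\cD(W)$, Theorem \ref{thm:serre} gives
$$\Hom(\cE,\cE')^*\cong\Hom\big(\cE',\cE\otimes\omega[d]\big)\cong\Hom\big(\cE',p(\cE\otimes\omega)[d]\big).$$
The Serre functor is therefore $\cE\mapsto p(\cE\otimes\omega)[d]$. The class of $p(\cE_b\otimes\omega)$ and the class $\xi_b\,\omega_M$ have the same pairing with every $\xi_{b'}$, so they are equal. This proves (2).

We prove (3) by induction on $r$, with the notation of Section \ref{sec:degen}. The bundles $\cL_E^{-m}$ for $0\leq m<\rho(E)$ generate $\Perf(Y_0)$ by Beilinson's theorem. Let $F=G_i$. By Orlov's theorem \cite{Orlov92}, $\Perf(Y_i)$ is generated by the pullback of $\Perf(Y_{i-1})$ together with the pushforwards from $D_F=Z_F\times\PP_F$ of the complexes
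$$\cF\boxtimes\cL_F^{-m},\qquad\cF\in\Perf(Z_F),\quad 1\leq m<\rho(F).$$
By the inductive hypothesis for $M/F$, we may let $\cF$ range over the exceptional objects of the non-augmented wonderful variety $Z_F$. The divisors $D_G$ and the bundles $\cL_G$ with $G\supsetneq F$ restrict to their namesakes on $Z_F$. By the projection formula, the resulting complexes on $\WA$ are exactly the $\cE_b$ with $(F_1,m_1)=(F,m)$.
\end{proof}

\begin{remark}
The category $\cD(W)$ contains $\cO$, so $H^i(W,\cF)=\Hom(\cO,p(\cF)[i])$ for every perfect complex $\cF$. Thus all of the cohomology groups in Theorem \ref{thm:serre} can be computed inside the smooth and proper category $\cD(W)$.
\end{remark}

\section{Realizability}\label{sec:realizable}
In this section, we work in the augmented setting over an algebraically closed field $\F$, so $d=r$. We use the Hall--Rado formula \cite[Theorem 7.1]{LLPP}: for flats $F_1,\ldots,F_r$, not necessarily distinct,
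\begin{equation}\label{eq:HR}
\deg_M(h_{F_1}\cdots h_{F_r})=\begin{cases}1&\text{if $\rk\bigcup_{i\in I}F_i\geq|I|$ for all $I$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:realizable}]
Theorems \ref{thm:degen}(1) and \ref{thm:category}(3) show that (1) implies (2).

Assume (2). We show by descending induction on $F$ that $\cD(W)$ contains every power of $\cL_F$. By Beilinson's theorem on $\PP_F$ and closure under tensor products, it is enough to show that it contains $\cL_F^{-1}$. For $F=E$, this bundle is one of the $\cE_b$. For $F\neq E$, we have an exact triangle
$$\cN_F^{-1}\to\cL_F^{-1}\to\cO_{D_F}\otimes\cL_F^{-1}.$$
The first term lies in $\cD(W)$ by induction, and the third is one of the $\cE_b$. Hence $\cD(W)$ contains all line bundles pulled back from $\PP$. These generate $\Perf(W)$ as a thick subcategory, because $W\to\PP$ is affine. Admissible subcategories are thick, so (3) holds.

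Assume (3), and let $\cO_x$ be the skyscraper sheaf at a closed point. Each $\RHom(\cE_b,\cO_x)$ is finite dimensional. Mutating through the exceptional collection produces a perfect complex $\cF$ and a map $\cF\to\cO_x$ whose cone is right orthogonal to $\Perf(W)$. The cone is then zero, so $\cO_x$ is perfect.

The local ring $B$ of $W$ at $x$ is the Koszul algebra of elements $f_1,\ldots,f_c$ in a regular local ring $(S,\mathfrak m)$. After dividing out equations with independent differentials, we may assume that every $f_i$ lies in $\mathfrak m^2$. The algebra $\Lambda=\F\otimes_SB$ is free on $c$ generators of homological degree one. These map to zero in $\operatorname{Tor}_1^S(\F,\F)=\mathfrak m/\mathfrak m^2$, so
$$\F\otimes_B\F\cong(\F\otimes_S\F)\otimes_\Lambda\F\cong(\F\otimes_S\F)\otimes_\F(\F\otimes_\Lambda\F).$$
The last factor is infinite dimensional unless $c=0$. Thus $W$ is a smooth classical scheme. It is connected because $H^0(W,\cO)=\F$, so (4) holds.

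Finally, assume (4). We may suppose that $r\geq3$, since matroids of smaller rank are realizable over $\F$. By Theorem \ref{thm:euler}, $W$ is an $r$-dimensional subvariety of $\PP$ whose multidegrees are given by \eqref{eq:HR}. Since $\deg_M(h_E^r)=1$, it projects birationally onto $\PP_E=\PP^r$. Since $\deg_M(h_E^{r-1}h_F)=1$, the induced rational map $\PP^r\dashrightarrow\PP_F$ has degree one on a general line. It is therefore given by a space $U_F$ of linear forms.

For a set $\cS$ of proper flats, the dimension of the image of $W$ in $\prod_{F\in\cS}\PP_F$ is the largest degree of a monomial in the $h_F$, $F\in\cS$, that pairs nontrivially with a power of $h_E$. By \eqref{eq:HR}, we obtain the following facts.
\begin{itemize}
\item The map to $\PP_F$ is dominant, so $\dim U_F=\rk F+1$.
\item If $e\in F\neq E$, then the image in $\PP_{\bar e}\times\PP_F$ has dimension $\rk F$, so $U_{\bar e}\subseteq U_F$.
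\item If $\cS$ consists of flats of rank one, then the image has dimension $\rk\bigcup_{F\in\cS}F$.
\end{itemize}

Any two of the two-dimensional spaces $U_{\bar e}$ lie in a common three-dimensional space, so they intersect nontrivially. A family of pairwise intersecting lines in a projective space is either coplanar or concurrent. The third fact excludes the coplanar case, because $r\geq3$. Hence there are linear forms $z$ and $a_e$ with $U_{\bar e}=\langle z,a_e\rangle$ for all $e\in E$. The affine functions $a_e/z$ indexed by a subset of $E$ are algebraically independent if and only if the corresponding $a_e$ are linearly independent modulo $z$. By the third fact again, the classes of the $a_e$ modulo $z$ realize $M$.
\end{proof}

\begin{question}
Is there a smooth and proper category as in Theorem \ref{thm:category}(2), with an object for each line bundle, in which the cohomology vanishing proved in \cite{EFL} for wonderful varieties holds for every matroid?
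\end{question}

\end{document}
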